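\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\begin{document}

\title{The hidden symmetry of sound in anisotropic traps\\
singles out harmonic potentials and polytropic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all traps and equations of state for which the Fourier transforms of the hydrodynamic sound modes factorize into a radial and an angular part. Apart from spherical traps, this happens if and only if the trap is harmonic and the gas is polytropic. In an anisotropic harmonic trap, one factorizing compressional mode already forces the polytropic law. For a weakly interacting condensate in a non-spherical analytic trap, three factorizing modes with independent dipole moments force the trap to be harmonic, and two do not.
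\end{abstract}

\maketitle

Shape oscillations have served as a probe of trapped gases from the first experiments on Bose condensates \cite{jin} to those on strongly interacting fermions \cite{kinast}. Imaging gives access to the mode functions as well as to their frequencies \cite{stamper}. For a weakly interacting condensate in any harmonic trap, Fliesser and Graham \cite{FG} showed that the Fourier transform of each mode is an angular function times $j_{n+1}(\kappa)/\kappa$, where $\kappa$ is the modulus of a rescaled wave vector. They traced this to a conserved operator found in \cite{FCSG,CG99}. Similar operators were later constructed for Fermi gases \cite{CG00} and at finite temperature \cite{CG01}, and modes for other equations of state were studied in \cite{CL,heiselberg}. Ref.~\cite{CG00} remarks, without proof, that a parabolic trap is essential for its operator. These works provide solvable cases. Here we find the exact range of the factorization, assuming nothing about the symmetry of the trap, the radial factor, or the rescaling.

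We consider a gas at rest at zero temperature in $d\ge2$ dimensions, in a smooth trap $U$, with local chemical potential $s=\mu-U(\br)$. The cloud is a bounded connected open set $\Omega$ on which $s>0$, with $s=0$ and $\nabla s\ne0$ on its edge. The equation of state is any density function $\rho(s)$ that is smooth for $s>0$, with $\rho(0^+)=0$ and $\chi=d\rho/ds>0$. A {\it mode} is a solution $u\ne0$, with $\omega\ne0$, of the hydrodynamic wave equation \cite{stringari,CL}
\begin{equation}
-\nabla\cdot(\rho\nabla u)=m\omega^2\chi u . \label{wave}
\end{equation}
It must have finite energy $\int(\chi|u|^2+\rho|\nabla u|^2)$ and carry no flux through the edge, that is,
\begin{equation}
\int_\Omega\rho\nabla u\cdot\nabla v=m\omega^2\int_\Omega\chi uv \label{weak}
\end{equation}
for all $v$ of finite energy. Its density fluctuation is $\phi=\chi u$, extended by zero outside $\Omega$, and its dipole moment is $\int\br\phi$. It is {\it compressional} if $\nabla^2u\not\equiv0$. A {\it complete set} of modes is one that forms, together with the constant, an orthogonal basis of $L^2(\Omega,\chi)$.

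We say that a mode {\it factorizes} if its Fourier transform has the form
\begin{equation}
\tilde\phi(\bk)=e^{-i\bk\cdot\br_0}\,R\big(N(\bk)\big)\,Y(\bk/|\bk|),\qquad \bk\ne0 . \label{fact}
\end{equation}
The modulus $N$ may be any positive continuous function with $N(t\bk)=tN(\bk)$ for $t>0$. All of $\br_0,N,R,Y$ may depend on the mode. Our central result is the following. Here and below, statements about $U$ and $\rho(s)$ refer to the region occupied by the cloud.

\medskip\noindent
(A) {\it A complete set of factorizing modes exists if and only if the trap is spherical, or the trap is harmonic and $\rho\propto s^\alpha$ for some $\alpha>0$. In the second case the modes can be chosen so that}
\begin{equation}
\tilde\phi=\frac{J_{n+\alpha+d/2-1}(\kappa)}{\kappa^{\alpha+d/2-1}}\,Y ,\qquad
\kappa^2=\frac{2\mu}{m}\sum_i\frac{k_i^2}{\omega_i^2},\qquad n=1,2,\dots, \label{bessel}
\end{equation}
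{\it where $U=m\sum_i\omega_i^2r_i^2/2$.}

\medskip\noindent
The result of \cite{FG} is the case $d=3$, $\alpha=1$ of (\ref{bessel}). Formula (\ref{bessel}) follows readily from known facts about orthogonal polynomials on a ball \cite{DX,janssen}. The new part of (A) is the converse, which we prove in a stronger form that needs far fewer modes.

\medskip\noindent
(B) {\it For any equation of state, there is a complete set whose members with nonzero dipole moment all factorize if and only if the trap is spherical or harmonic.}

\medskip\noindent
(C) {\it If a single compressional mode factorizes in a non-spherical harmonic trap, then $\rho\propto s^\alpha$.}

\medskip\noindent
(D) {\it Let $\rho\propto s$, as for a weakly interacting condensate, and let $U$ be real analytic near $\overline\Omega$. If $d$ real modes with linearly independent dipole moments factorize, the trap is spherical or harmonic. The number $d$ cannot be lowered to $d-1$.}
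\medskip

These statements turn the imaging experiment proposed in \cite{FG} into a test of the trap and of the gas. The column density of an oscillating cloud yields $\tilde\phi$ on the plane normal to the line of sight. Collect such data, centred on the cloud, in a matrix with rows labelled by $N$ and columns by direction. Then (\ref{fact}) says that the matrix has rank one. There is no freedom in $N$, because we shall see that it is fixed by the outline of the cloud. By (B) and (D), modes excited by displacing the cloud test the trap. By (C), any compressional mode then tests the equation of state. For a unitary Fermi gas, $\alpha=3/2$, the radial factor is $J_{n+2}(\kappa)/\kappa^2$. For a condensate with the Lee-Huang-Yang correction \cite{PS}, no compressional mode of an anisotropic harmonic trap factorizes exactly.

We now turn to the proofs. Complete sets always exist. In a layer $0<s<\epsilon$ at the edge, the Cauchy-Schwarz inequality and an exchange of integrations give, along each transverse line,
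\[
\int_0^\epsilon\chi\,|u(s)-u(\epsilon)|^2ds\le\epsilon\int_0^\epsilon\rho\,|\partial_su|^2ds .
\]
Together with the Rellich and trace theorems in the rest of the cloud, this shows that the finite-energy functions embed compactly in $L^2(\Omega,\chi)$. The spectrum is therefore discrete.

Our first step is to show that {\it one factorizing mode forces the cloud to be ellipsoidal}. Put $\br_0=0$. Since $\phi$ is integrable and has compact support, $\tilde\phi$ is entire of exponential type, and it is bounded and tends to zero for real $\bk$. Restricting (\ref{fact}) to a ray on which $\tilde\phi\not\equiv0$ shows that $R(\tau)=\sum c_j\tau^j$ has the same properties. In particular $R$ is not a polynomial. The homogeneous Taylor polynomials of $\tilde\phi$ are
\begin{equation}
P_j(\bk)=c_jN(\bk)^j\,Y(\bk/|\bk|) . \label{taylor}
\end{equation}
Let $c_n$ be the first nonzero coefficient, and let $q$ be the greatest common divisor of the $j$ with $c_{n+j}\ne0$. Then $R(\tau)=\tau^nF(\tau^q)$ with $F$ entire, so $R$ is bounded on $q$ equally spaced rays. If $q\ge3$, the sectors between them are narrower than $\pi$. The Phragm\'en-Lindel\"of theorem would then make $R$ bounded, and hence constant. So $q\le2$.

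By (\ref{taylor}), $N^j$ is a constant multiple of $P_{n+j}/P_n$ whenever $c_{n+j}\neq0$. Since $q$ is an integer combination of such $j$, we have $N^q=p_1/p_2$ on a dense set, with coprime polynomials $p_1,p_2$. Then $p_2^{j/q}$ divides $P_n$ for arbitrarily large $j$, so $p_2$ is constant. Thus $N^q$ is a positive homogeneous polynomial of degree $q$. This excludes $q=1$ and gives $N=|A\bk|$ with a positive symmetric matrix $A$. Related moment arguments are used to characterize ellipsoids in integral geometry \cite{KMY,boman}.

Introduce $\bx$ by $\br=\br_0+A\bx$, with conjugate variable $\bkap=A\bk$, and write $x=|\bx|$. The transform of $\phi$ with respect to $\bx$ is, up to a constant,
\begin{equation}
\hat\phi=P(\bkap)F(\kappa^2),\qquad P=\sum_j\kappa^{2j}h_{n-2j}(\bkap). \label{PF}
\end{equation}
Here $P$ is homogeneous of degree $n$, and $h_l$ denotes a homogeneous harmonic polynomial of degree $l$. By the Bochner-Hecke theorem \cite{SW}, a function is $h_l$ times a radial function exactly when its Fourier transform is. Hence $\phi$ is a finite sum of terms $h_{n-2j}(\bx)$ times radial functions.

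On almost every sphere $x={\rm const}$, $\phi$ is thus a polynomial, which vanishes either identically or almost nowhere. So the support of $\phi$ is rotation invariant. A solution of the elliptic equation (\ref{wave}) cannot vanish on an open subset of $\Omega$ \cite{aronszajn}, so this support is $\overline\Omega$. Therefore $\Omega$ is a ball or a spherical shell in $\bx$. We normalize $A$ so that its outer radius is $1$. The outer edge then determines $\br_0$ and $A$, which are the same for all factorizing modes.

Taking $v=1$ in (\ref{weak}) gives $\int\phi=0$. A nonzero dipole moment therefore means $n=1$, and in that case
\begin{equation}
\phi=(\be\cdot\bx)\,g(\sigma),\qquad \sigma=(1-x^2)/2 , \label{dip}
\end{equation}
with $A\be$ parallel to the dipole moment. Primes will denote derivatives with respect to $\sigma$.

In the new coordinates the wave equation reads
\begin{equation}
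\nabla\cdot{\bf J}=-\lambda\chi u,\qquad {\bf J}=\rho G\nabla u,\qquad G=A^{-2}/m,\qquad\lambda=\omega^2 . \label{scaled}
\end{equation}
We abbreviate $Q=\bx\cdot G\bx$, $T={\rm tr}\,G$, $E=G\bx\cdot\nabla$ and $\Delta_G=\nabla\cdot G\nabla$. The {\it component of degree $l$} of a function is its projection, on each sphere, onto spherical harmonics of degree $l$. For every polynomial $H$, cutoff test functions in (\ref{weak}) give
\[
\oint_{x=t}H\,{\bf J}\cdot d{\bf S}=\int_{t<x<1}(\lambda\phi H-{\bf J}\cdot\nabla H)\longrightarrow0\qquad(t\to1).
\]
So every component of $\bx\cdot{\bf J}$ vanishes at the outer edge. We call this the {\it flux condition}.

If $\rho$ depends only on $\sigma$, a term $u=a(\sigma)h_l(\bx)$ contributes
\begin{align}
\nabla\cdot{\bf J}&=(\rho a')'Qh_l-\rho a'(T+2E)h_l-\rho'aEh_l+\rho a\Delta_Gh_l , \label{div}\\
\bx\cdot{\bf J}&=\rho\,(aEh_l-a'Qh_l). \label{flux}
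\end{align}
Let $\Pi$ take a homogeneous polynomial to its harmonic part, which differs from it by a multiple of $x^2$. If $G$ is not a multiple of the identity, $Q$ and $x^2$ are coprime. For $d\ge3$ this holds because $x^2$ is irreducible, and for $d=2$ because the real form $Q$ would have to contain both factors $x_1\pm ix_2$ if it contained one. No nonzero harmonic polynomial is divisible by $x^2$. Hence $\Pi(Qh_l)=0$ implies $h_l=0$. This leads to a property that we use repeatedly.

\medskip\noindent
(P) {\it Let $\rho$ and $\chi$ depend only on $\sigma$, and let $G$ not be a multiple of the identity. If a mode $u$ has finitely many components, the highest one is a harmonic polynomial with constant coefficients.}
\medskip

To see this, write the highest component as a harmonic polynomial $h$ of degree $l$ whose coefficients depend on $\sigma$. By (\ref{div}), the component of degree $l+2$ of (\ref{scaled}) is $\Pi[Q(\rho h')']=0$. So $\rho h'$ is independent of $\sigma$. By (\ref{flux}), the component of degree $l+2$ of $\bx\cdot{\bf J}$ is $-\Pi(Q\rho h')$. The flux condition now gives $h'=0$.

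We can now prove (B). Let $u_j$, $j\ge1$, be an orthonormal complete set whose members with nonzero dipole moment factorize. At least one has a dipole moment, since a coordinate function is not constant. So the coordinates $\bx$ are defined. Expand $x_i={\rm const}+\sum_jD_{ij}u_j$, where $D_{ij}=\int x_i\phi_j^*$. For smooth $v$ of compact support in $\Omega$, this gives the sum rule
\begin{equation}
-\int v\,(G\nabla\rho)_i=-\int x_i\nabla\cdot(\rho G\nabla v)=\sum_j\lambda_jD_{ij}\int\phi_jv . \label{sum}
\end{equation}
Only modes of the form (\ref{dip}) contribute. The sum therefore vanishes whenever $v$ has no component of degree one. It follows that $\nabla\rho$ is a linear function of $\bx$ on each sphere.

Integrating $\bx\cdot\nabla\rho$ inward from the outer edge, where $\rho=0$, we obtain $\rho=\rho_0(\sigma)+\bx\cdot S(\sigma)\bx$, with $S$ symmetric, traceless and $S(0)=0$. The component of degree three of $\partial_i\rho$ is $-\Pi(x_i\,\bx\cdot S'\bx)$, and it must vanish. Since $x_i$ is coprime to $x^2$, we get $S'=0$ and hence $S=0$. So $\rho$ depends only on $\sigma$, and by the equation of state so do $s$ and $\chi$.

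If $G$ is a multiple of the identity, the trap is spherical. Otherwise (P) shows that a mode (\ref{dip}) has $u=\be\cdot\bx$ after normalization. Inserting this in (\ref{scaled}) and using $\rho'=\chi s'$ gives $s'G\be=\lambda\be$. Thus $s\propto\sigma$, there is no inner edge, and the trap is harmonic.

Conversely, in a spherical trap separation of variables gives a complete set of modes $h_l(\bx)g(\sigma)$, which all factorize by the Bochner-Hecke theorem. In a harmonic trap the Kohn modes $u=x_i$, along the principal axes, factorize for the same reason. Extend them to a complete set. The other members are orthogonal to all $x_i$ and so have no dipole moment. This proves (B).

For (C) we choose the unit of energy so that $s=\sigma$. Then $\rho'=\chi$ and $G={\rm diag}(\omega_i^2)$. Let $\chi_0=\chi$ and $\chi_{j+1}=\int_0^\sigma\chi_j$, all extended by zero to $\sigma<0$. Thus $\chi_1=\rho$, and $\chi_2=p$ is the pressure. As a function of $\bx$, $\chi_n$ has integrable derivatives up to order $n$. Hobson's rule for differentiating radial functions, and direct differentiation, give
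\begin{equation}
h_l(-\nabla)\chi_n=h_l\,\chi_{n-l}\quad(l\le n),\qquad
\nabla^2(ah_l)=[x^2a''-(d+2l)a']\,h_l . \label{hobson}
\end{equation}

Take a factorizing compressional mode. By absorbing powers of $\kappa^2$ into $F$ we may assume $h_n\ne0$ in (\ref{PF}). By (P) we can normalize the highest component of $u$ to $h_n$. That of $\phi$ is then $\chi h_n=h_n(-\nabla)\chi_n$, which fixes $F=(-i)^n\hat\chi_n$. Consequently
\begin{equation}
\phi=P(-\nabla)\chi_n=\sum_j\nabla^{2j}(h_{n-2j}\chi_{2j}),\qquad u=\sum_ja_j(\sigma)h_{n-2j}. \label{rod}
\end{equation}
We have $n\ge2$, because a linear $u$ is not compressional. Put $M=d+2n-4$, $c=\rho/\chi$ and $y=p/\rho$. From (\ref{hobson}),
\begin{equation}
a_0=1,\qquad a_1=x^2-Mc,\qquad a_2=x^4-(M-2)z,\qquad z=c\,[2x^2-(M-4)y]. \label{a12}
\end{equation}
Note that $0<y\le\sigma$. Also, $c$ cannot have a positive limit at the edge, since $(\ln\rho)'=1/c$ and $\rho(0)=0$.

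By (\ref{div}), the component of degree $n$ of the wave equation is
\begin{equation}
(\rho a_1')'\,\Pi(Qh_{n-2})=\rho'\,(\Pi Eh_n-\lambda h_n). \label{degn}
\end{equation}
Suppose first that $h_{n-2}\ne0$. Then $\rho a_1'=b\rho+C$ with constants $b,C$, and the flux condition in degree $n$ gives $C=0$. So $a_1$, and with it $c$, is an affine function of $\sigma$. Since $c(0)=0$, we have $c=\sigma/\alpha$ with $\alpha>0$. This means $\rho\propto\sigma^\alpha$.

Suppose now that $h_{n-2}=0$. Then $\Pi Eh_n=\lambda h_n$. The polynomial $\nabla^2Eh_n=2\Delta_Gh_n$ is harmonic, so
\begin{equation}
Eh_n=\lambda h_n+x^2\Delta_Gh_n/M . \label{Eh}
\end{equation}
If $\Delta_Gh_n$ were zero, $h_n$ would be a non-compressional mode with eigenvalue $\lambda$, and $u-h_n$ would be a nonzero mode. By (P), its highest component $a_jh_{n-2j}$, $j\ge2$, would have a nonzero constant $a_j$. This is impossible, because integration by parts gives
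\[
\int\chi a_j|h_{n-2j}|^2=\int h_{n-2j}^*\nabla^{2j}(h_{n-2j}\chi_{2j})=0 .
\]
Hence $\Delta_Gh_n\ne0$. Using (\ref{Eh}), the component of degree $n-2$ of the wave equation becomes
\[
(\rho a_2')'\,\Pi(Qh_{n-4})=[x^2\rho-(M-2)p]'\,\Delta_Gh_n/M .
\]
The bracket vanishes at the edge and is positive just inside it. So $n\ge4$ and $h_{n-4}\ne0$. Integrating once and using the flux condition in degree $n-2$, we find $a_2'=-b[x^2-(M-2)y]$ with a real constant $b$. With (\ref{a12}) and $y'=1-y/c$ this gives the closed system
\begin{equation}
z'=\frac{b-4}{M-2}\,x^2-by,\qquad z\,(1-y')=y\,[2x^2-(M-4)y]. \label{sys}
\end{equation}

The first equation shows that $z$ is continuously differentiable up to the edge. Its value there is $2c(0)$, which must be zero. Since $z>0$ just inside the edge, the same equation requires $b>4$. Define $\alpha>0$ by $b=4+2(M-2)/\alpha$. Substitution shows that (\ref{sys}) has the polytropic solution
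\[
y_0=\frac{\sigma}{\alpha+1},\qquad z_0=\frac{\sigma\eta}{\alpha},\qquad \eta=2x^2-(M-4)y_0 .
\]
The difference $f=y-y_0$ obeys
\begin{equation}
(z-z_0)'=-bf,\qquad zf'+[\eta-(M-4)y]\,f=\frac{\alpha}{\alpha+1}(z-z_0). \label{diff}
\end{equation}

Let $[0,\sigma_1]$ be the largest interval on which $f=0$ and $z=z_0$, and suppose $\sigma_1<1/2$. If $z(\sigma_1)\ne0$, the usual uniqueness theorem extends the interval. Otherwise $\sigma_1=0$ or $\eta(\sigma_1)=0$. In the first case $z'(\sigma_1)$ and the bracket in (\ref{diff}) are both positive. In the second they are both negative, because $M>4$. In either case, just to the right of $\sigma_1$ the bracket has the sign of $z$, and $|z|\ge{\rm const}\,(\sigma-\sigma_1)$. After division by $z$, the bracket term in (\ref{diff}) can therefore only decrease $|f|$, and the right side is at most ${\rm const}\,\max_{[\sigma_1,\sigma]}|f|$. Hence
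\[
\max_{[\sigma_1,\sigma]}|f|\le{\rm const}\,(\sigma-\sigma_1)\max_{[\sigma_1,\sigma]}|f| .
\]
This forces $f=0$ beyond $\sigma_1$, a contradiction. So $p/p'=\sigma/(\alpha+1)$ throughout the cloud, and again $\rho\propto\sigma^\alpha$. This proves (C).

Statement (A) now follows. If a complete set factorizes, (B) shows that the trap is spherical or harmonic. Every complete set contains a compressional mode, since otherwise every function in $L^2(\Omega,\chi)$ would solve $\Delta_Gu=0$ as a distribution. In a non-spherical trap, (C) then gives $\rho\propto s^\alpha$.

For the other direction, spherical traps were treated above, so let the trap be harmonic and $\rho=\sigma^\alpha$. The wave operator is then $E-(\sigma/\alpha)\Delta_G$. It is symmetric with weight $\chi$ and does not raise the degree of a polynomial. It therefore preserves the space $V_n$ of polynomials of degree $n$ that are orthogonal to all those of lower degree. Diagonalizing it in each $V_n$ gives a complete set.

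For homogeneous $P$ of degree $n$, the function $\chi^{-1}P(-\nabla)\chi_n$ is a polynomial of degree at most $n$, because $\chi_n\propto\sigma^{\alpha+n-1}$. Integration by parts shows that it lies in $V_n$. The map from $P$ to this polynomial is injective, as its Fourier representation shows, and so it is onto by a count of dimensions. This is the classical Rodrigues representation \cite{DX}. Each mode in $V_n$ thus has $\hat\phi=P(-i\bkap)\hat\chi_n$. The standard transform \cite{SW} $\hat\chi_n\propto J_{n+\alpha+d/2-1}(\kappa)/\kappa^{n+\alpha+d/2-1}$ then yields (\ref{bessel}).

It remains to prove (D), where the sum rule (\ref{sum}) is no longer available. Take units with $\chi=1$. Each of the given modes has the form $u=(\be\cdot\bx)g(\sigma)$ with real $\be$ and $g$. Insert $v=(\be\cdot\bx)\psi(\sigma)$ in (\ref{weak}) and integrate over angles. This gives an equation $(W_1g')'=W_2g$ with coefficients analytic at $\sigma=0$. Here $W_1$ is, up to a positive factor, the angular integral of $\rho Q(\be\cdot\bx)^2$, so it has a simple zero at $\sigma=0$. Both Frobenius exponents vanish, and the logarithmic solution has infinite energy. Hence $g$ is analytic at $\sigma=0$ and $g(0)\ne0$.

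Write $\rho=\rho_1\sigma+O(\sigma^2)$, with $\rho_1>0$ depending on the angles. On the outer edge (\ref{scaled}) reduces to $\rho_1Eu=\lambda u$. At points with $\be\cdot\bx=0$ this gives $G\be\cdot\bx=0$. So $\be$ is an eigenvector, $G\be=w\be$. Take the $i$th axis along $\be$, and put $\beta=-g'/(wg)$ and $\Lambda=\lambda/w$. Near the edge the wave equation becomes a first-order equation for the density,
\begin{equation}
x_i^{-1}\partial_i\rho+\beta E\rho+\big[(2w+T)\beta+(w\beta^2-\beta')Q\big]\rho=-\Lambda . \label{first}
\end{equation}
On the edge it gives $(1+\beta Q)\rho_1=\Lambda$. The edge is therefore noncharacteristic wherever $x_i\ne0$.

If $G$ is a multiple of the identity, $Q$ is a function of $\sigma$, and (\ref{first}) has a radial solution vanishing at $\sigma=0$. By uniqueness for the Cauchy problem it agrees with $\rho$ near a point of the edge. By analyticity $\rho$ is radial everywhere, and the trap is spherical.

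Otherwise two of the $d$ independent vectors $\be$ belong to different eigenvalues $w_1\ne w_2$. Take them as the first two axes and restrict (\ref{first}) to their plane, to which $E$ is tangent. In the quadrant $x_1,x_2>0$ we use $\sigma$ and $Q$ as coordinates. Then
\[
x_i^{-1}\partial_i=-\partial_\sigma+2w_i\partial_Q,\qquad E=-Q\partial_\sigma+K\partial_Q,\qquad
K=2(w_1+w_2)Q-2w_1w_2(1-2\sigma).
\]
The two equations, $i=1,2$, take the form
\begin{equation}
\partial_\sigma[(1+\beta_iQ)\rho]=\Lambda_i+{\cal K}_i\rho,\qquad
{\cal K}_i=\beta_i(K\partial_Q+T)+w_i(2\partial_Q+2\beta_i+\beta_i^2Q). \label{two}
\end{equation}
At $\sigma=0$ we have $1/\rho_1=(1+\beta_i(0)Q)/\Lambda_i$ on an interval of $Q$. Hence $\Lambda_1=\Lambda_2=\Lambda$ and $\beta_1(0)=\beta_2(0)=\beta_0$. With $\delta=\beta_1-\beta_2$, subtraction gives
\begin{equation}
\partial_\sigma(\delta\,Q\rho)=({\cal K}_1-{\cal K}_2)\rho . \label{sub}
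\end{equation}
The terms of first order in $\sigma$, divided by $\rho_1$, are
\[
2\delta'(0)\,Q=(w_1-w_2)\Big[2\beta_0+\beta_0^2Q-\frac{2\beta_0}{1+\beta_0Q}\Big].
\]
The right side can be linear in $Q$ only if $\beta_0=0$.

Suppose that $\beta_1$ and $\beta_2$ do not both vanish identically. Let $\nu\ge1$ be the lower of their orders of vanishing, and write $\beta_i=b_i\sigma^\nu+O(\sigma^{\nu+1})$. We regard $\rho$ as a formal power series in $\sigma$. It is obtained by iterating
\[
\rho=(1+\beta_iQ)^{-1}\Big[\Lambda\sigma+\int_0^\sigma{\cal K}_i\rho\,d\sigma\Big],
\]
so its coefficients are polynomials in $Q$. Assign the weight $j-\nu l$ to $\sigma^jQ^l$. Multiplication by $\beta_iQ$ does not lower the weight, ${\cal K}_i$ raises it by at least $\nu$, and integration raises it by one. The part of $\rho$ of lowest weight is therefore $\Lambda\sigma/(1+b_i\sigma^\nu Q)$. This holds for both $i$, so $b_1=b_2=b\ne0$ and $\delta=O(\sigma^{\nu+1})$.

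Put $\zeta=b\sigma^\nu Q$. On the right of (\ref{sub}) the lowest weight is $\nu+1$, and the corresponding part is
\begin{equation}
(w_1-w_2)(2\partial_Q+2b\sigma^\nu+b^2\sigma^{2\nu}Q)\frac{\Lambda\sigma}{1+\zeta}
=(w_1-w_2)\Lambda b\,\sigma^{\nu+1}\,\frac{\zeta(3+\zeta)}{(1+\zeta)^2}. \label{rhs}
\end{equation}
Since this is nonzero, $\delta\not\equiv0$. If $\delta$ begins with $\delta_0\sigma^j$, the lowest weight on the left of (\ref{sub}) is $j-\nu$. So $j=2\nu+1$, and the corresponding part is
\begin{equation}
\frac{\delta_0\Lambda}{b}\,\partial_\sigma\frac{\sigma^{\nu+2}\zeta}{1+\zeta}
=\frac{\delta_0\Lambda}{b}\,\sigma^{\nu+1}\,\frac{\zeta\,[2\nu+2+(\nu+2)\zeta]}{(1+\zeta)^2}. \label{lhs}
\end{equation}
Equality of (\ref{rhs}) and (\ref{lhs}) requires $2\nu+2=3(\nu+2)$, that is $\nu=-4$. This contradiction shows that $\beta_1\equiv0$.

Returning to (\ref{first}) in all $d$ variables, we see that $\rho-\Lambda\sigma$ is independent of $x_1$ near the edge. It vanishes on the edge, and hence on an open set near $(1,0,\dots,0)$. By analyticity $\rho=\Lambda\sigma$ throughout the cloud, so the trap is harmonic.

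To see that $d-1$ modes do not suffice, take $G={\rm diag}(w,\dots,w,w_d)$ with $w_d\ne w$, and any $\epsilon>0$. We construct a trap in which all $u_i=x_ie^{-w\epsilon\sigma}$, $i<d$, are modes. Let $\rho$ depend on $\xi_1=\sum_{i<d}x_i^2$ and $\xi_2=x_d^2$. With $\beta=\epsilon$ and $\Lambda=1$, the $d-1$ equations (\ref{first}) all reduce to
\[
X\rho+\Gamma\rho=-1,\qquad X=2(1+\epsilon w\xi_1)\partial_{\xi_1}+2\epsilon w_d\xi_2\partial_{\xi_2},\qquad
\Gamma=(2w+T)\epsilon+w\epsilon^2Q .
\]
The forward flow of $X$ preserves the quadrant $\xi_1,\xi_2\ge0$, and there $X(\xi_1+\xi_2)=2(1+\epsilon Q)\ge2$. Every point of the triangle $\xi_1+\xi_2\le1$ therefore reaches the edge $\xi_1+\xi_2=1$ transversally, after a time $t_*$ that depends analytically on the point. Integrating along the flow gives
\[
\rho=\int_0^{t_*}\exp\Big(\int_0^t\Gamma\,dt'\Big)dt .
\]
This function is analytic near the closed unit ball, is positive inside it, and vanishes on the edge with slope $\rho_1=1/(1+\epsilon Q)$. It defines the trap $U=\mu-\rho$. The cloud is a non-spherical ellipsoid, and the trap is not harmonic because $\rho_1$ is not constant. The $d-1$ modes $u_i$ nevertheless factorize and have independent dipole moments. This completes the proof of (D).

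A few words are due on the scope of these results. They are exact statements about the hydrodynamic equation (\ref{wave}). This describes a real gas at low frequencies and at wavelengths long compared with the boundary layer at its edge. The converse statements do not rely on short wavelengths. It is enough that (\ref{fact}) holds near $\bk=0$, since (\ref{taylor}) then extends it along every ray. The word ``compressional'' cannot be dropped from (C), because scissors modes such as $u=x_1x_2$ exist and factorize for every equation of state. The analyticity of the trap is used only in (D). We have not extended (D) to other equations of state, where we need the larger family of modes in (B). Nor have we bounded the anharmonicity of a trap in terms of a small observed violation of (\ref{fact}).

To summarize, the factorization found in \cite{FG} holds for polytropic gases in arbitrary harmonic traps, holds trivially in spherical traps, and holds in no other system of the class considered. No choice of rescaling or of radial function enlarges this list. The two conditions can be tested separately: modes with a dipole moment decide whether the trap is harmonic, and one compressional mode then decides whether the gas is polytropic.

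\end{document}
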